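\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fkM}{\mathfrak M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\K}{\mathrm K}
\newcommand{\e}{\mathrm e}
\newcommand{\rma}{\mathrm a}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Almost Gorenstein Rees algebras]{Almost Gorenstein Rees algebras of $p_g$-ideals, $\m$-full ideals, and stable ideals}
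\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13H10, 13H15, 13A30}
\thanks{{\em Key words and phrases.} almost Gorenstein ring, Rees algebra, $p_g$-ideal, $\m$-full ideal, stable ideal, good ideal}

\begin{abstract}
Let $(A,\m)$ be a $d$-dimensional Cohen-Macaulay local ring with a canonical module and an infinite residue field, and let $I$ be an $\m$-primary ideal. We determine when the Rees algebra $\calR(I)$ is an almost Gorenstein graded ring in three situations.
\begin{enumerate}
\item[(1)] If $d=2$ and $I$ is a $p_g$-ideal, this happens if and only if $A$ is almost Gorenstein. Hence a conjecture of Goto, Matsuoka, Taniguchi, and Yoshida is false in general, and true for rational and elliptic singularities.
\item[(2)] If $d=2$ and $I$ is $\m$-full (for instance, integrally closed) or good, this happens if and only if $A$ is almost Gorenstein, $I$ is stable, and $\calR(I)_P$ is Gorenstein with $\m\calR(I)_P$ principal for each minimal prime $P$ of $\m\calR(I)$.
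\item[(3)] If $d\ge3$ and $I$ is stable with minimal reduction $Q$, this happens if and only if either $A$ is regular and $I=\m$, or $d=3$, $A$ is Gorenstein, and $\m(Q:I)\subseteq I$. Without stability, $A$ need not be Gorenstein, whatever the value of $d$.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GMTY4}, Goto, Matsuoka, Taniguchi, and Yoshida showed that a $p_g$-ideal in a two-dimensional Gorenstein normal local ring has an almost Gorenstein Rees algebra. They conjectured that the Gorenstein hypothesis is superfluous \cite[Conjecture 2.3]{GMTY4}. We settle this conjecture by proving that it holds precisely when the base ring is almost Gorenstein. This is a special case of a characterization that covers all integrally closed $\m$-primary ideals in two-dimensional Cohen-Macaulay local rings.

Almost Gorenstein rings first appeared in dimension one, in the work of Barucci and Fr\"oberg \cite{BF} and of Goto, Matsuoka, and Phuong \cite{GMP}. The definitions in arbitrary dimension are due to Goto, Takahashi, and Taniguchi. A Cohen-Macaulay module is called \textit{Ulrich} if its multiplicity equals its minimal number of generators.

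\begin{defn}[{\cite[Definition 3.3]{GTT}}]
A Cohen-Macaulay local ring $A$ with canonical module $\K_A$ is an \textit{almost Gorenstein local ring} if some injective homomorphism $A\to\K_A$ has a cokernel which is zero or Ulrich.
\end{defn}

\begin{defn}[{\cite[Definition 8.1]{GTT}}]
Let $R=\bigoplus_{n\ge0}R_n$ be a Cohen-Macaulay graded ring with $R_0$ local, graded maximal ideal $\fkM$, graded canonical module $\K_R$, and $\rma$-invariant $a$. Then $R$ is an \textit{almost Gorenstein graded ring} if some injective homomorphism $R\to\K_R(-a)$ of degree zero has a cokernel $C$ such that $C_\fkM$ is zero or Ulrich.
\end{defn}

From now on, $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d\ge2$ which has a canonical module and an infinite residue field. We fix an $\m$-primary ideal $I$ and a minimal reduction $Q$ of $I$. We write $\calR=\calR(I)=A[It]$ and $\fkM=\m\calR+\calR_+$. The ideal $I$ is \textit{stable} if $I^2=QI$, and \textit{good} if moreover $Q:I=I$ (see \cite{GIW}). It is \textit{$\m$-full} if $\m I:f=I$ for some $f\in\m$ (see \cite{W}). Integrally closed $\m$-primary ideals are $\m$-full \cite[Theorem 2.4]{G}.

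For $d=2$, the ring $\calR$ is known to be an almost Gorenstein graded ring in the following cases:
\begin{enumerate}
\item[(1)] $A$ is regular, and $I$ is integrally closed \cite{GMTY2} or contracted of order at most two \cite{GMTY3};
\item[(2)] $A$ is Gorenstein and $I$ is a $p_g$-ideal \cite[Theorem 1.3]{GMTY4};
\item[(3)] $A$ is almost Gorenstein with minimal multiplicity and $I=\m^\ell$ \cite[Theorem 1.4]{GMTY4}.
\end{enumerate}
On the other hand, the property fails for certain contracted stable ideals of order three \cite{GMTY3}. The analogous questions for the nearly Gorenstein property were recently studied by Endo and Yoshida \cite{EY}.

By a \textit{normal surface singularity} we mean a ring $A$ as above which is an excellent normal domain of dimension two and contains an algebraically closed coefficient field. In such a ring, the \textit{$p_g$-ideals} of Okuma, Watanabe, and Yoshida \cite{OWY1} are the $\m$-primary ideals whose Rees algebras are Cohen-Macaulay and normal \cite{OWY2}. Our first result needs only this last property.

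\begin{thm}\label{Main-pg}
Suppose that $d=2$ and that $\calR$ is a Cohen-Macaulay normal domain; for example, let $I$ be a $p_g$-ideal in a normal surface singularity. Then the following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\calR$ is an almost Gorenstein graded ring;
\item[$(2)$] $\calR_\fkM$ is an almost Gorenstein local ring;
\item[$(3)$] $A$ is an almost Gorenstein local ring.
\end{enumerate}
\end{thm}

Every normal surface singularity has $p_g$-ideals \cite{OWY1}, and many such singularities are not almost Gorenstein \cite{OWY3}. Over each of these, the conjecture fails for all $p_g$-ideals. An explicit instance is Example \ref{Fermat}. In the positive direction, rational singularities \cite[Section 11]{GTT} and elliptic singularities \cite[Section 3]{OWY3} are almost Gorenstein, and in a rational singularity every integrally closed $\m$-primary ideal is a $p_g$-ideal \cite{L,OWY1}. Hence we get the following.

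\begin{cor}
Let $A$ be a normal surface singularity. If $A$ is rational and $I$ is integrally closed, or if $A$ is elliptic and $I$ is a $p_g$-ideal, then $\calR$ is an almost Gorenstein graded ring.
\end{cor}

Theorem \ref{Main-pg} is deduced from the next result, in which no normality is assumed.

\begin{thm}\label{Main-full}
Suppose that $d=2$ and that $I$ is $\m$-full or good. Then the following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\calR$ is an almost Gorenstein graded ring;
\item[$(2)$] $\calR_\fkM$ is an almost Gorenstein local ring;
\item[$(3)$] $A$ is almost Gorenstein, $I$ is stable, and for every minimal prime $P$ of $\m\calR$ the ring $\calR_P$ is Gorenstein and the ideal $\m\calR_P$ is principal;
\item[$(4)$] $A$ is almost Gorenstein, $I$ is stable, $\m I=fI+\m a$ for some $f\in\m$ and $a\in I$, and $\calR/\m\calR$ is generically Gorenstein.
\end{enumerate}
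\end{thm}

The hypothesis on $I$ cannot be dropped (Example \ref{notfull}). For arbitrary $\m$-primary ideals in dimension two, a necessary and sufficient condition is given in Theorem \ref{criterion}.

In higher dimension we classify the stable ideals. This extends the results on parameter ideals in \cite[Theorem 8.3]{GTT} and \cite{GRTT}, and the result on good ideals of Gorenstein rings in \cite[Theorem 3.9 (1)]{GMTY4}.

\begin{thm}\label{Main-high}
Suppose that $d\ge3$ and that $I$ is stable. Then $\calR$ is an almost Gorenstein graded ring if and only if one of the following holds:
\begin{enumerate}
\item[$(1)$] $d=3$, $A$ is Gorenstein, and $\m(Q:I)\subseteq I$;
\item[$(2)$] $A$ is regular and $I=\m$.
\end{enumerate}
\end{thm}

Theorems \ref{Main-full} and \ref{Main-high} together answer \cite[Question 3.4]{GMTY4}, which asks when a good ideal has an almost Gorenstein Rees algebra, in every dimension $d\ge2$. We do not classify the nonstable ideals for $d\ge3$, but we show that they behave differently. Goto, Rahimi, Taniguchi, and Truong conjectured that an almost Gorenstein graded Rees algebra forces the base ring to be Gorenstein \cite[Conjecture 1.4]{GRTT}. For ideals of height two this is already ruled out by \cite[Theorem 1.4]{GMTY4}. Examples \ref{allheights} and \ref{toric} give counterexamples of every height $d\ge3$, including one in which $A$ and $\calR$ are normal.

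Section 2 treats stable ideals and contains the criterion in dimension two. Theorems \ref{Main-pg} and \ref{Main-full} are proved in Section 3, and Theorem \ref{Main-high} in Section 4.

We write $K=\K_A$, and $\Lambda$ denotes the set of minimal primes of $\m\calR$. The symbols $\ell(-)$, $\mu(-)$, and $\e(-)$ stand for length, minimal number of generators, and multiplicity with respect to the maximal ideal. For graded $\calR$-modules they refer to the localization at $\fkM$. Ideals raised to nonpositive powers are understood to be the unit ideal. Given finitely generated $A$-modules $X_i$, we say that a property holds for \textit{general} elements $x_i\in X_i$ if it holds whenever their images lie in some fixed nonempty Zariski open subset of $\prod X_i/\m X_i$. Finitely many such properties can be required at once, and a general element lies outside any given proper submodule.

\section{Rees algebras of stable ideals}

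By \cite{GS}, if $I$ is stable, then $\calR$ and $G=\calR/I\calR$ are Cohen-Macaulay and $I^2=Q'I$ for every minimal reduction $Q'$ of $I$. If $d=2$ and $\calR$ is Cohen-Macaulay, then conversely $I$ is stable. Throughout this section $I$ is stable, and we set
\[
W=QK:_KI .
\]
Note that $IK\subseteq W$ and $\ell(K/W)<\infty$. Since $\sqrt{\m\calR}=\sqrt{I\calR}$, we have $\dim\calR/P=d$ for all $P\in\Lambda$.

\subsection{Canonical modules and multiplicities}

We use the following facts repeatedly.

\begin{lem}[{\cite[Proposition 2.2, Lemma 3.1, Corollary 3.10]{GTT}}]\label{GTT}
Let $(S,\n)$ be an $s$-dimensional Cohen-Macaulay local ring with a canonical module and an infinite residue field. Let $\varphi\colon S\to\K_S$ be a homomorphism with cokernel $C\ne(0)$.
\begin{enumerate}
\item[$(1)$] The map $\varphi$ is injective if and only if $\dim C<s$. In that case $C$ is Cohen-Macaulay of dimension $s-1$.
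\item[$(2)$] A Cohen-Macaulay $S$-module $X$ of dimension $r$ satisfies $\mu(X)\le\e(X)$. Equality holds if and only if $\n X=(f_1,\dots,f_r)X$ for some $f_i\in\n$.
\item[$(3)$] If $\varphi$ is injective, $C$ is Ulrich, and $S$ is not regular, then $\varphi(1)\notin\n\K_S$.
\end{enumerate}
\end{lem}

Part (3) applies to $\calR_\fkM$, whose embedding dimension $\mu(\m)+\mu(I)$ exceeds $d+1$.

The next lemma is known (see \cite[Lemma 5.1]{GI}); we include the short argument.

\begin{lem}\label{canonical}
We have $I^jW=Q^jW$ for all $j\ge0$, and
\[
\K_\calR(1)\cong\bigoplus_{n=0}^{d-3}Kt^n\oplus\bigoplus_{n\ge d-2}Q^{n-d+2}Wt^n\subseteq K[t].
\]
In particular, $\rma(\calR)=-1$, and $\K_\calR(1)\cong W\calR$ if $d=2$.
\end{lem}

\begin{proof}
Set $S=\calR(Q)$. Since $Q$ is generated by a regular sequence, $\K_S(1)\cong\bigoplus_{n\ge0}Q^{n-d+2}Kt^n$; see \cite{HSV}. The ring $\calR=S+ItS$ is a finite birational extension of $S$, so $\K_\calR=\K_S:_{\K_S}It$. Hence
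\[
[\K_\calR(1)]_n=\{\kappa\in Q^{n-d+2}K\mid I\kappa\subseteq Q^{n-d+3}K\}.
\]
This is $K$ for $n\le d-3$. For $n=d-2+j$ with $j\ge0$ it is $Q^jW$, because
\begin{equation}\label{poly}
\bigoplus_{j\ge0}Q^jK/Q^{j+1}K\cong(K/QK)[X_1,\dots,X_d].
\end{equation}
As $\K_\calR$ is an $\calR$-module, $I^jW=Q^jW$.
\end{proof}

We recall a formula of Verma \cite{V}. If $\mathfrak a$ is an $\n$-primary ideal in a Noetherian local ring $(B,\n)$ of dimension $s\ge1$, then
\[
\e(\calR(\mathfrak a))=\sum_{j=0}^{s-1}\e_j(\n|\mathfrak a).
\]
Here the mixed multiplicities $\e_j(\n|\mathfrak a)$ are positive integers and $\e_0(\n|\mathfrak a)=\e(B)$.

\begin{lem}\label{mult}
Let $N\subseteq K$ be a submodule with $\ell(K/N)<\infty$, and let $h\in N$ satisfy $(0):_Ah=(0)$. Set $U=K/Ah$ and $C=N\calR/h\calR$, and assume that $U\ne(0)$. Then $\dim C=d$ and $\e(C)\ge\e(U)$. Equality holds if and only if $d=2$ and $C_P=(0)$ for all $P\in\Lambda$.
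\end{lem}

\begin{proof}
By Lemma \ref{GTT}, $U$ is Cohen-Macaulay of dimension $d-1$. For a prime $\p\ne\m$ of $A$ we have $\calR_\p=A_\p[t]$ and $C_\p=U_\p[t]$. Thus the minimal primes of $C$ which do not contain $\m$ are the ideals $\p^*=\p A[t]\cap\calR$ with $\p\in\Ass U$. Moreover, $\ell(C_{\p^*})=\ell(U_\p)$, and $\calR/\p^*$ is the Rees algebra of $I(A/\p)$, which has dimension $d$. Therefore $\dim C=d$, and the associativity formula gives
\[
\e(C)=\sum_{\p\in\Ass U}\ell(U_\p)\,\e(\calR/\p^*)+\sum_{P\in\Lambda}\ell(C_P)\,\e(\calR/P).
\]
By Verma's formula, $\e(\calR/\p^*)\ge\e(A/\p)$, with equality exactly when $d-1=1$. Since $\e(U)=\sum_\p\ell(U_\p)\e(A/\p)$, the assertion follows.
\end{proof}

\subsection{A criterion in dimension two}

In this subsection $d=2$. Equalities of the following type, which come from the theory of joint reductions, are the main tool of \cite{GMTY2,GMTY4}.

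\begin{defn}
A finitely generated $A$-module $X$ \textit{satisfies} (J) if $\m X=fX+\m x$ for some $f\in\m$ and $x\in X$.
\end{defn}

By Nakayama's lemma, this equality means that the linear map $X/\m X\oplus\m/\m^2\to\m X/\m^2X$ defined by $f$ and $x$ is surjective. Hence, if $X$ satisfies (J), the equality holds for general $f$ and $x$.

\begin{lem}\label{AG-J}
The ring $A$ is almost Gorenstein if and only if $K$ satisfies {\rm(J)}.
\end{lem}

\begin{proof}
We may assume that $A$ is not Gorenstein. If $\m K=fK+\m\omega$, then $U=K/A\omega$ satisfies $\m U=fU$, so $A$ is almost Gorenstein by Lemma \ref{GTT} (1), (2). Conversely, if $U$ is Ulrich of dimension one, then $\m K\subseteq fK+A\omega$ for some $f\in\m$. Since $\omega\notin\m K$ by Lemma \ref{GTT} (3), we get $\m K=fK+\m\omega$.
\end{proof}

In the next theorem, the implication $(4)\Rightarrow(1)$ is the method of \cite[Theorem 2.3]{GMTY2} and \cite{GMTY4}. The point is that this sufficient condition is also necessary, and that its second half can be checked in codimension one.

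\begin{thm}\label{criterion}
The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\calR$ is an almost Gorenstein graded ring;
\item[$(2)$] $\calR_\fkM$ is an almost Gorenstein local ring;
\item[$(3)$] $W$ satisfies {\rm(J)}, and $\calR_P$ is Gorenstein for every $P\in\Lambda$;
\item[$(4)$] $\m W=fW+\m h$ and $IW=gW+Ih$ for some $f\in\m$, $g\in I$, and $h\in W$.
\end{enumerate}
\end{thm}

\begin{proof}
If $W$ is cyclic, then $\calR$ is Gorenstein and all four conditions hold. So assume that $W$ is not cyclic. For $h\in W$ we write $C=W\calR/h\calR$. This module is generated by $C_0=W/Ah\ne(0)$, so $\mu(C)=\mu(C_0)$. If $(0):_Ah=(0)$, then $C_0$ is a submodule of finite colength in $U=K/Ah$. In that case $C_0$ is Cohen-Macaulay of dimension one and $\e(C_0)=\e(U)$.

\medskip
\noindent
$(1)\Longleftrightarrow(2)$ Only $(2)\Rightarrow(1)$ needs proof. Set $X=(W\calR)_\fkM$. By Lemma \ref{GTT} (2), (3), there are $\theta\in X$ and $\xi,\eta\in\fkM\calR_\fkM$ with $\fkM X=(\xi,\eta)X+\fkM\calR_\fkM\theta$. Since $X/\fkM X=W/\m W$, we can choose $h\in W$ with $h-\theta\in\fkM X$. By Nakayama's lemma the equality remains true with $h$ in place of $\theta$. Hence $\fkM C_\fkM=(\xi,\eta)C_\fkM$, and (1) follows from Lemma \ref{GTT}.

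\medskip
\noindent
$(1)\Longrightarrow(3)$ Choose $h\in W$ such that $(0):_Ah=(0)$ and $C$ is Ulrich. By Lemma \ref{mult},
\[
\mu(C)=\mu(C_0)\le\e(C_0)=\e(U)\le\e(C)=\mu(C).
\]
Thus equality holds throughout. In particular $C_P=(0)$, so $\calR_P$ is Gorenstein, for every $P\in\Lambda$. Also $\m C_0=fC_0$ for some $f\in\m$. As $h\notin\m W$ by Lemma \ref{GTT} (3), we get $\m W=fW+\m h$.

\medskip
\noindent
$(3)\Longrightarrow(4)$ For $P\in\Lambda$, the module $(W\calR)_P$ is cyclic, so it is generated by a general element of $W$. Hence we can choose $f$ and $h$ such that $\m W=fW+\m h$ and $C_P=(0)$ for all $P\in\Lambda$. Then $\m C=fC$ and $\dim C/\m C\le1$. By Lemma \ref{GTT} (1), the map $\calR\to W\calR$ given by $h$ is injective and $C$ is Cohen-Macaulay of dimension two. Lemma \ref{mult} yields
\[
\e(C)=\e(C_0)=\mu(C_0)=\mu(C).
\]
Choose $g\in I$ such that $C/(\m,gt)C$ has finite length. Then $C_{n+1}=gC_n$ for $n\gg0$. Together with $\m C=fC$, this gives $\fkM^{n+1}C=(f,gt)\fkM^nC$ for $n\gg0$. Therefore $\ell(C/(f,gt)C)=\e(C)=\mu(C)$, that is, $\fkM C=(f,gt)C$. In degree one this reads $IW=fIW+gW+Ih$, whence $IW=gW+Ih$.

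\medskip
\noindent
$(4)\Longrightarrow(1)$ The two equalities give $\fkM C=(f,gt)C$, and Lemma \ref{GTT} applies.
\end{proof}

\section{Rees algebras of $\m$-full ideals and $p_g$-ideals (Proof of Theorems \ref{Main-pg} and \ref{Main-full})}

Throughout this section $d=2$. When $I$ is stable we keep the notation $W=QK:_KI$. By Lemma \ref{canonical}, the isomorphism class of $W$ does not depend on $Q$. In view of Theorem \ref{criterion}, our task is to decide when $W$ satisfies (J).

\subsection{$\m$-full ideals}

The first lemma is standard; compare \cite{W} and \cite[Lemma 2.3]{GMTY3}.

\begin{lem}\label{full}
\begin{enumerate}
\item[$(1)$] If $I$ is $\m$-full, then $\m I:f=I$ for general $f\in\m$.
\item[$(2)$] If $\m I=fI+\m a$ with $f\in\m$ and $a\in I$, then $f,a$ is a system of parameters and $\m I:f=I$.
\item[$(3)$] If $A$ is regular and $I$ is $\m$-full, then $I$ satisfies {\rm(J)}.
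\end{enumerate}
\end{lem}

\begin{proof}
(1) The socle of $(\m I:f)/I$ is the kernel of the map $(I:\m)/I\to I/\m I$ given by $f$. The injectivity of this map is an open condition on the class of $f$ in $\m/\m^2$.

(2) The ideal $(f,a)$ contains $\m I$, so $f,a$ is a regular sequence. If $fx=fy+ma$ with $y\in I$, then $x-y\in(a)\subseteq I$.

(3) Take $f\notin\m^2$ with $\m I:f=I$. Since $A/(f)$ is a discrete valuation ring, $I\subseteq(a,f)$ for some $a\in I$. Hence $\m I=\m a+f(\m I:f)=\m a+fI$.
\end{proof}

\begin{lem}\label{principal}
Suppose that $I$ is stable. Then $I$ satisfies {\rm(J)} if and only if $\m\calR_P$ is principal for every $P\in\Lambda$.
\end{lem}

\begin{proof}
For $f\in\m$ set $N=\m\calR/f\calR$. If $\m I=fI+\m a$, then $N_{n+1}=aN_n$ for all $n\ge0$, so $\dim N/\m N\le1$. Hence $N_P=(0)$ for $P\in\Lambda$, that is, $\m\calR_P=f\calR_P$.

Conversely, suppose that every $\m\calR_P$ is principal. A general $f\in\m$ is a nonzerodivisor and generates each of these ideals, so $\dim N/\m N\le1$. The ring $\calR/f\calR$ is Cohen-Macaulay of dimension two. None of its associated primes contains $\calR_+$, since $\dim A/(f)=1$. Thus a general $a\in I$ has the following properties:
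\begin{enumerate}
\item[(i)] $a\notin\m I$, and $f,a$ is a system of parameters of $A$;
\item[(ii)] $\calR'=\calR/(f,at)$ is Cohen-Macaulay of dimension one;
\item[(iii)] $N/(\m,at)N$ has finite length.
\end{enumerate}
Consider $T=\calR'_+=\bigoplus_{n\ge1}I^n/(fI^n+aI^{n-1})$. It is annihilated by $f$, $a$, and $at$. Moreover, $\m T$ is contained in $\m\calR'$, which is a homomorphic image of $N$. By (i) and (iii),
\[
\Supp\m T\subseteq\mathrm V(\m,at)\cap\Supp N\subseteq\{\fkM\}.
\]
Hence $\m T=(0)$ by (ii). In degree one we obtain $\m I\subseteq fI+(a)$. As $a\notin\m I$, it follows that $\m I=fI+\m a$.
\end{proof}

Let $f\in\m$ be a nonzerodivisor. We write $\ol A=A/(f)$ and $\ol K=K/fK$, and bars also denote images in these modules. Let $F$ be the total ring of fractions of $\ol A$. The following lemma is the heart of the proof. It says that, modulo $f$ and after multiplication by $\m$, the module $W$ cannot be distinguished from $IK$.

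\begin{lem}\label{key}
Suppose that $A$ is not regular and $I$ is stable. Let $f\in\m$ be a nonzerodivisor with $\m I:f=I$. Then $\m\ol W=\m I\ol K$.
\end{lem}

\begin{proof}
Write $Q=(a,b)$. We work inside $F\otimes\ol K$.

\medskip
\noindent
\textit{Claim.} If $z\in F$ and $z\ol Q\subseteq\ol\m$, then $z\ol W\subseteq\ol K$.

\medskip
Choose $u,v\in\m$ with $az=\ol u$ and $bz=\ol v$. Then $bu-av=fc$ for some $c\in A$. Since $fc\in\m I$, we have $c\in I$. Let $w\in W$ and write $cw=a\kappa_1+b\kappa_2$ with $\kappa_1,\kappa_2\in K$. Then
\[
b(uw-f\kappa_2)=a(vw+f\kappa_1).
\]
As $a,b$ is a $K$-regular sequence, $uw-f\kappa_2=a\kappa$ and $vw+f\kappa_1=b\kappa$ for some $\kappa\in K$. Hence $z\ol w-\ol\kappa$ is annihilated by $\ol Q$, which contains a nonzerodivisor. Thus $z\ol w=\ol\kappa$, and the claim is proved.

\medskip
Set $L=\m Q\ol K$. Since $\ol K$ is the canonical module of $\ol A$, we have $\ol K:_FL=\ol A:_F\m\ol Q$, and canonical duality \cite{HK} gives
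\[
L=\{y\in\ol K\mid zy\in\ol K\text{ for all }z\in\ol A:_F\m\ol Q\}.
\]
Let $z\in\ol A:_F\m\ol Q$. If $z\m\ol Q=\ol A$, then $\ol\m$ is invertible, so $\ol A$ and hence $A$ are regular. This is excluded, so $z\m\ol Q\subseteq\ol\m$. Applying the claim to the elements of $z\ol\m$, we get $z\m\ol W\subseteq\ol K$. Therefore $\m\ol W\subseteq L\subseteq\m I\ol K\subseteq\m\ol W$.
\end{proof}

We also need a simple observation. Suppose that $\m W=fW+\m h$ with $f$ a nonzerodivisor. Then $\m\ol h=\m\ol W$ has finite colength in $\ol K$, so $\ol h$ generates the faithful $F$-module $F\otimes\ol K$. Thus
\begin{equation}\label{basis}
F\otimes\ol K\text{ is free over }F\text{ with basis }\ol h.
\end{equation}

The use of the ring $\ol\m:\ol\m$ in the next proof is modeled on the one-dimensional theory; see \cite[Theorem 3.11]{GMP} and \cite{Ko}.

\begin{prop}\label{split}
Suppose that $I$ is stable and $\m$-full. Then $W$ satisfies {\rm(J)} if and only if both $I$ and $K$ satisfy {\rm(J)}.
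\end{prop}

\begin{proof}
Assume first that $W$ satisfies (J). If $A$ is regular, then $K\cong A$ satisfies (J), and so does $I$ by Lemma \ref{full} (3). Let $A$ be nonregular. By Lemma \ref{full} (1), we can choose a nonzerodivisor $f\in\m$ and $h\in W$ such that $\m I:f=I$ and $\m W=fW+\m h$. Lemma \ref{key} gives $\m I\ol K=\m\ol h$. Using \eqref{basis}, we identify $F\otimes\ol K$ with $F$ so that $\ol h=1$. Then $\ol K$ is a fractional ideal and
\[
\ol I\,\ol K\,\ol\m=\ol\m.
\]
The ring $E=\ol\m:_F\ol\m$ is finite over $\ol A$, and $\ol I\,\ol KE$ is an ideal of $E$. Since $\ol\m$ is a finitely generated faithful $E$-module, the displayed equality forces $\ol I\,\ol KE=E$. Thus $\ol IE$ and $\ol KE$ are invertible $E$-modules. As $E$ is semilocal, we have $\ol IE=\ol aE$ and $\ol KE=\ol\omega E$ for general $a\in I$ and $\omega\in K$. Multiplying by $\ol\m$, we get $\m\ol I=\m\ol a$ and $\m\ol K=\m\ol\omega$. Consequently
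\[
\m K=fK+\m\omega\qquad\text{and}\qquad\m I=\m a+f(\m I:f)=\m a+fI .
\]

Conversely, assume that $I$ and $K$ satisfy (J). Take general elements $f\in\m$, $a\in I$, and $\omega\in K$. Then $f\notin\m^2$, $\m I=fI+\m a$, and $\m K=fK+\m\omega$, and we may assume that $Q=(a,b)$ for some $b$. By Lemma \ref{full} (2), $f,a$ is a regular sequence and $\m I:f=I$.

\medskip
\noindent
\textit{Claim.} $\m W\cap fK=fW$.

\medskip
Let $D=A/(a)$ and $K'=K/aK$, and let $F'$ be the total ring of fractions of $D$. Both $f$ and $b$ are units of $F'$. Since $b\in I$, we have
\[
W/aK=\{\kappa\in F'\otimes K'\mid I\kappa\subseteq bK'\}.
\]
For $m\in\m$, the element $m/f\in F'$ maps $ID$ into itself, because $\m ID=fID$. Hence it maps $W/aK$ into itself, and therefore $\m W\subseteq fW+aK$. Now let $\kappa\in K$ and $f\kappa\in\m W$. Then $f(\kappa-w)\in aK$ for some $w\in W$, so $\kappa-w\in aK\subseteq W$. This proves the claim.

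\medskip
Next, there is $h\in W$ with $\m\ol W=\m\ol h$. If $A$ is regular, this holds because $\ol A$ is a discrete valuation ring. Otherwise Lemma \ref{key} gives
\[
\m\ol W=\m I\ol K=a\m\ol K=a\m\ol\omega,
\]
and we take $h=a\omega$. By the claim, $\m W=\m h+(\m W\cap fK)=\m h+fW$.
\end{proof}

\subsection{Proof of Theorem \ref{Main-full}}

\begin{proof}[Proof of Theorem \ref{Main-full}]
Each of the four conditions implies that $I$ is stable, so we assume this. Conditions (1) and (2) are equivalent by Theorem \ref{criterion}. If $\m\calR_P$ is principal, it is generated by a nonzerodivisor, so $\calR_P$ is Gorenstein if and only if $\calR_P/\m\calR_P$ is. Hence (3) and (4) are equivalent by Lemma \ref{principal}.

\medskip
\noindent
$(3)\Longrightarrow(1)$ By Lemmas \ref{AG-J} and \ref{principal}, both $K$ and $I$ satisfy (J). In particular, $I$ is $\m$-full by Lemma \ref{full} (2). Hence $W$ satisfies (J) by Proposition \ref{split}, and Theorem \ref{criterion} gives (1).

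\medskip
\noindent
$(1)\Longrightarrow(3)$ By Theorem \ref{criterion}, $\calR_P$ is Gorenstein for all $P\in\Lambda$, and $\m W=fW+\m h$ for some nonzerodivisor $f\in\m$ and some $h\in W$.

We first show that $I$ is $\m$-full if it is good. Let $x\in\m I:f$ and $\kappa\in K$. Then $fx\kappa\in\m IK\subseteq\m W$, so $fx\kappa=fw+mh$ with $w\in W$ and $m\in\m$. By \eqref{basis} we have $m\in(f)$, whence $x\kappa\in W$. Thus $xIK\subseteq QK$. Since $K/QK$ is a faithful $A/Q$-module, $x\in Q:I=I$.

So $I$ is $\m$-full under either hypothesis. By Proposition \ref{split}, $K$ and $I$ satisfy (J), and (3) follows from Lemmas \ref{AG-J} and \ref{principal}.
\end{proof}

As a first application we obtain the converse of \cite[Theorem 1.4]{GMTY4}.

\begin{cor}
Suppose that $A$ has minimal multiplicity, and let $\ell\ge1$. Then $\calR(\m^\ell)$ is an almost Gorenstein graded ring if and only if $A$ is almost Gorenstein.
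\end{cor}

\begin{proof}
Write $\m^2=(y,z)\m$. Then $\m^{\ell+1}=y\m^\ell+\m z^\ell$, so $\m^\ell$ is $\m$-full. Theorem \ref{Main-full} gives the ``only if'' part, and the ``if'' part is the cited theorem.
\end{proof}

In a two-dimensional regular local ring the contracted ideals are the $\m$-full ones \cite[Section 2]{GMTY3}. Hence Theorem \ref{Main-full} and Lemma \ref{full} (3) also answer the question studied in \cite{GMTY3}.

\begin{cor}
Suppose that $A$ is regular and $I$ is contracted. Then $\calR$ is an almost Gorenstein graded ring if and only if $I$ is stable and $\calR/\m\calR$ is generically Gorenstein.
\end{cor}

For ideals that are neither $\m$-full nor good, $\calR$ can be almost Gorenstein although $A$ is not.

\begin{ex}\label{notfull}
Let $k$ be an infinite field and $A=k[[s^3,s^7,s^8]][[x]]$. The semigroup $\langle3,7,8\rangle$ is not almost symmetric, so $A$ is not almost Gorenstein by \cite{BF} and \cite[Theorem 3.9]{GTT}. Set $Q=(x,s^3)$ and $I=(x,s^3,s^7)$. Since $s^{14}\in Q^2$, the ideal $I$ is stable. We have $K=A+As$ and $W=A+As^4+Axs$. From $\m K\subseteq W$, $s^7,s^{11}\in I$, and $s^{12}\in\m$, we get
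\[
\m W=xW+\m,\qquad IW=xW+I .
\]
Hence $\calR$ is an almost Gorenstein graded ring by Theorem \ref{criterion}.
\end{ex}

\subsection{$P_g$-ideals}

\begin{proof}[Proof of Theorem \ref{Main-pg}]
Since $\calR$ is Cohen-Macaulay, $I$ is stable. Since $\calR$ is normal, $\calR_P$ is a discrete valuation ring for every $P\in\Lambda$. By Lemmas \ref{principal} and \ref{full} (2), $I$ is $\m$-full. Thus Theorem \ref{Main-full} applies, and its condition (3) just says that $A$ is almost Gorenstein.
\end{proof}

We close this section with an explicit counterexample to \cite[Conjecture 2.3]{GMTY4}. We use the geometric definition of \cite{OWY1}. Namely, $I$ is a $p_g$-ideal if there are a resolution $X\to\Spec A$ and a cycle $Z$ on $X$ such that $I\calO_X=\calO_X(-Z)$, $I=H^0(\calO_X(-Z))$, and $h^1(\calO_X(-Z))=p_g(A)$. The inequality $h^1(\calO_X(-Z))\le p_g(A)$ is automatic when $\calO_X(-Z)$ is generated by global sections.

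\begin{ex}\label{Fermat}
Let $T=\mathbb C[x,y,z]/(x^4+y^4+z^4)$, and let $A$ be the localization of the Veronese subring $\bigoplus_{n\ge0}T_{2n}$ at its graded maximal ideal. Then $I=(xy)+\m^2$ is a $p_g$-ideal, and $\calR_\fkM$ is not almost Gorenstein.

Indeed, $K$ is the localization of $\bigoplus_{n\ge0}T_{2n+1}$. Hence $\mu(K)=3$, $\mu(\m)=6$, and $\mu(\m K)=10>3+6$. So $K$ does not satisfy (J), and $A$ is not almost Gorenstein.

It remains to check that $I$ is a $p_g$-ideal. Blowing up $\m$ gives a resolution whose exceptional curve $E_0$ is the Fermat quartic, and $p_g(A)=\sum_{n\ge0}h^1(\calO_{E_0}(2n))=3$. Let $X$ be obtained by further blowing up the eight points of $E_0$ at which $xy$ vanishes. Let $E_1,\dots,E_8$ be the new curves, denote the strict transform of $E_0$ again by $E_0$, and set $Z=E_0+2\sum_{i=1}^8E_i$. The divisor of $xy$ on $X$ is $Z+H$, where $H$ is effective and disjoint from $E_0$, while $\m^2\calO_X=\calO_X(-Z-E_0)$. Hence $I\calO_X=\calO_X(-Z)$ and $\calO_{E_0}(-Z)\cong\calO_{E_0}$. In particular, $h^1(\calO_X(-Z))\ge h^1(\calO_{E_0})=3$. Finally, $H^0(\calO_X(-Z))=I$, because the only elements of $T_2$ vanishing at the eight points are the scalar multiples of $xy$.
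\end{ex}

\section{Higher-dimensional case (Proof of Theorem \ref{Main-high})}

In this section $d\ge3$. As in \cite{GRTT}, we exploit the fact that on short exact sequences $\e$ is additive while $\mu$ is only subadditive.

\begin{proof}[Proof of Theorem \ref{Main-high}]
We identify $\K_\calR(1)$ with the submodule of $K[t]$ in Lemma \ref{canonical}. Its component of degree zero is $K$. Let $h\in K$ satisfy $(0):_Ah=(0)$, and set $C=\K_\calR(1)/h\calR$ and $U=K/Ah$. For $0\le i\le d-3$ put $L_i=\sum_{j=0}^iK\calR t^j$, so that $[L_i]_n=I^{n-i}K$ for $n\ge0$. The chain
\[
h\calR\subseteq L_0\subseteq L_1\subseteq\dots\subseteq L_{d-3}\subseteq\K_\calR(1)
\]
gives a filtration of $C$. We examine its factors, each of which turns out to be zero or of dimension $d$.

\medskip
\noindent
(a) The factor $L_0/h\calR=K\calR/h\calR$ is zero if $U=(0)$. Otherwise Lemma \ref{mult} gives
\[
\mu(L_0/h\calR)=\mu(U)\le\e(U)<\e(L_0/h\calR).
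\]

\noindent
(b) For $1\le i\le d-3$, the factor $L_i/L_{i-1}$ is a shift of the $G$-module $\bigoplus_{n\ge0}I^nK/I^{n+1}K$. Since $(Qt)G$ is a reduction of $\fkM G$, its multiplicity is that of $K$ with respect to $I$, namely $\ell(K/QK)$. It is minimally generated by $\mu(K)$ elements. Thus $\mu\le\e$, with equality if and only if $\m K=QK$, that is, $\m=Q$.

\medskip
\noindent
(c) The last factor is a shift of the $G$-module $N=\bigoplus_{j\ge0}Q^jW/Q^jIK$. By \eqref{poly}, $N\cong(W/IK)[X_1,\dots,X_d]$ as a module over $\calR(Q)$. Hence $\e(N)=\ell(W/IK)$ and $\mu(N)=\mu(W/IK)$. Thus $\mu\le\e$, with equality if and only if $\m W\subseteq IK$.

\medskip
Now suppose that $\calR$ is an almost Gorenstein graded ring, and choose $h$ such that $C$ is zero or Ulrich. Summing over the factors $X$, we get
\[
\mu(C)\le\sum_X\mu(X)\le\sum_X\e(X)=\e(C)=\mu(C).
\]
So $\mu(X)=\e(X)$ for every factor. By (a), $K=Ah$, so $A$ is Gorenstein and we may identify $K$ with $A$ and $W$ with $Q:I$. By (c), $\m(Q:I)\subseteq I$. If $d\ge4$, then (b) gives $Q=\m$, so $A$ is regular and $I=\m$.

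Conversely, assume (1) and take $h=1\in A=K$. Then $C\cong N(-1)$, which is zero or Ulrich by (c). In case (2), $\calR$ is an almost Gorenstein graded ring by \cite[Theorem 8.3]{GTT}.
\end{proof}

If $I$ is good, then $\m(Q:I)\subseteq I$ and $I\ne Q$. Hence we have the following.

\begin{cor}
Suppose that $d\ge3$ and $I$ is good. Then $\calR$ is an almost Gorenstein graded ring if and only if $d=3$ and $A$ is Gorenstein.
\end{cor}

By Theorem \ref{Main-high}, \cite[Conjecture 1.4]{GRTT} holds for stable $\m$-primary ideals when $d\ge3$. We now show that it fails without stability. The first example uses a quadratic variant of idealization; for related constructions of almost Gorenstein local rings, see \cite[Section 6]{GTT} and \cite{BDS}. In both examples $k$ is an infinite field.

\begin{ex}\label{allheights}
For $d\ge3$, let
\[
B=k[[x_1,\dots,x_{d-1},y,z]]/(y^d-z^{d+1}),\qquad J=(y,z)B,
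\]
and let $\n$ be the maximal ideal of $B$. Set $\varepsilon=\sqrt{x_1}$, $A=B\oplus J\varepsilon\subseteq B[\varepsilon]$, and $I=\n A$. Then $A$ is a $d$-dimensional Cohen-Macaulay local domain which is not Gorenstein, and $\calR(I)$ is an almost Gorenstein graded ring.
\end{ex}

\begin{proof}
Since $B/J$ is regular of dimension $d-1$, the ideal $J$ is a maximal Cohen-Macaulay $B$-module. So $A$ is Cohen-Macaulay. The associated graded ring of $\n$ is Gorenstein with $\rma$-invariant $-1$. Hence $S=\calR(\n)$ is Cohen-Macaulay \cite{GS}, and $\K_S(1)\cong\Omega:=\n S$ (see \cite{HSV,GI}).

Set $X=JS$ and $V=\Omega/X$. Since $J\cap\n^{i+1}=J\n^i$ for all $i\ge0$, we have $V\cong\n S'$, where $S'=\calR(\n/J)$. The ring $S'$ is a Cohen-Macaulay domain of dimension $d$ and multiplicity $d-1$, and $S'/\n S'$ is a polynomial ring in $d-1$ variables. Thus $V$ is Cohen-Macaulay of dimension $d$ with $\e(V)=d-1=\mu(V)$. So $V$ is Ulrich, and hence so is its canonical dual $V^\vee=\Ext^1_S(V,\Omega)$. It also follows that $X$ is a maximal Cohen-Macaulay $S$-module, so $\calR=S\oplus X\varepsilon$ is Cohen-Macaulay.

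We have
\[
\K_\calR(1)\cong\Hom_S(\calR,\Omega)=\Omega\oplus\Hom_S(X,\Omega).
\]
Let $\iota\colon X\to\Omega$ be the inclusion and $h=(0,\iota)$, an element of degree zero. For $s\in S$ and $\xi\in X$ we have $(s+\xi\varepsilon)h=(\xi,s\iota)$. Hence $\calR\cong h\calR=X\oplus S\iota$, and as an $S$-module
\[
C=\K_\calR(1)/h\calR\cong V\oplus V^\vee .
\]

It remains to see that $X\varepsilon$ annihilates $C$, for then $C$ is Ulrich over $\calR$ as well. Since $J$ is a prime of height one and $B_J$ is not regular, every $B$-linear map $J\to B$ has image in $J$. So a homomorphism $\phi\colon X\to\Omega$ of degree $i\ge0$ maps $X_0=J$ into $J\cap\n^{i+1}=X_i$, and there are no nonzero homomorphisms of negative degree. Thus $\phi(X)\subseteq X$ for all $\phi$. Therefore, for $\xi\in X$ and $\sigma\in\Omega$,
\[
\xi\varepsilon\cdot(\sigma,\phi)=(\phi(\xi),\,x_1\xi\sigma\iota)\in X\oplus S\iota,
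\]
as required.

Finally, the same computation with $(B,J,B)$ in place of $(S,X,\Omega)$ shows that $\K_A$ has a quotient which is annihilated by $J\varepsilon$ and isomorphic to $B/J\oplus\Ext^1_B(B/J,B)\cong(B/J)^2$. Hence $\mu(\K_A)\ge2$.
\end{proof}

The last example shows that Theorem \ref{Main-pg}-type normality assumptions do not rescue the conjecture.

\begin{ex}\label{toric}
Let $A$ be the localization of $k[u^3,u^2v,uv^2,v^3,y]$ at the ideal generated by its nonconstant monomials. Give $u,v,y$ the weights $1,2,2$, and let $I$ be generated by the monomials of $A$ of weight at least $6$. Then $A$ is a three-dimensional normal domain which is not Gorenstein, and $\calR(I)$ is an almost Gorenstein normal graded ring.
\end{ex}

\begin{proof}
Apart from $u^4v^2y^2=(u^2vy)^2$, every monomial of $A$ of weight at least $12$ is divisible by $u^6$, $v^3$, or $y^3$. By induction, $I^n$ is generated by the monomials of weight at least $6n$. Hence $\calR$ is a localization of the normal semigroup ring spanned by the monomials $u^iv^jy^lt^n$ with
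\[
i+j\equiv0\pmod 3,\qquad i,j,l,n\ge0,\qquad i+2j+2l\ge6n .
\]
By the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}, $\calR$ is Cohen-Macaulay and $\K_\calR$ is generated by the monomials for which all these inequalities are strict. Likewise $\K_A=(u^2vy,uv^2y)$, so $A$ is not Gorenstein.

Let $h=uv^2yt\in[\K_\calR]_1$ and $C=(\K_\calR/h\calR)(1)$. A monomial of $\K_\calR$ lies in $h\calR$ if and only if $j\ge2$. Writing $x=u^3$, the remaining monomials are $u^2vyt\cdot x^py^qt^n$ with $p,q,n\ge0$ and $3p+2q>6n$. Thus $C$ is annihilated by the monomials of $\calR$ divisible by $v$. The quotient of $\calR$ by these monomials is the Rees algebra $S'$ of $\mathfrak a=(x^2,xy^2,y^3)$ in $k[x,y]_{(x,y)}$. Moreover, $C$ is isomorphic to the ideal of $S'$ generated by the monomials $x^py^qt^n$ with $3p+2q>6n$.

The first mixed multiplicity of $\mathfrak a$ is its order, so Verma's formula gives $\e(C)=\e(S')=1+2=3$. On the other hand, $x$, $y$, and $xy^2t$ belong to a minimal system of generators of this ideal, because $xy^2\notin(x,y)\mathfrak a$. Hence $\mu(C)\ge3$, and $C$ is Ulrich by Lemma \ref{GTT}.
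\end{proof}

\end{document}
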